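\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}

\begin{document}

\title{On the resonant Lane-Emden problem for the $p$-Laplacian:\\ a short proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Ercole on the Dirichlet problem for $-\Delta_p u=\lambda_p u^{q-1}$ in a bounded smooth domain, where $p>1$ and $\lambda_p$ is the first eigenvalue of the $p$-Laplacian. The theorem says that, as $q\to p$ from either side, all positive solutions converge in $C^1(\overline\Omega)$ to one explicit multiple of the first eigenfunction. Our proof rests on a single integral inequality, obtained from two test functions. It replaces both the blow-up analysis of the super-linear case and the variational and comparison arguments of the sub-linear case. The multiple is then identified from $\ln t\le t-1\le t\ln t$.
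\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain and let $p>1$. We are concerned with the resonant Lane-Emden problem
\begin{equation}\label{LE}
\left\{
\begin{array}{rcll}
-\Delta_p u&=&\lambda_p|u|^{q-2}u&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$ and $1\le q<p^*$, where $p^*=Np/(N-p)$ for $p<N$ and $p^*=\infty$ otherwise. The coefficient is the first eigenvalue
\begin{equation}\label{rayleigh}
\lambda_p=\min\left\{\|\nabla v\|_p^p/\|v\|_p^p:\ v\in W_0^{1,p}(\Omega)\setminus\{0\}\right\},
\end{equation}
and $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. By a positive solution we mean a positive $u\in W_0^{1,p}(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx=\lambda_p\int_\Omega u^{q-1}\varphi\,dx\quad\text{for all }\varphi\in W_0^{1,p}(\Omega).
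\end{equation}
We write $e_p$ for the positive first eigenfunction with $\|e_p\|_\infty=1$. It satisfies (\ref{weak}) with $q=p$.

Grumiau and Parini \cite{GP} studied the limit $q\to p^+$ for ground states, and Anello \cite{Anello} studied the limit $q\to p^-$. They obtained convergence in $W_0^{1,p}(\Omega)$, along subsequences, to multiples of $e_p$. Ercole \cite{Ercole} settled the question by proving that every family $\{u_q\}$ of positive solutions satisfies
\begin{equation}\label{main}
u_q\to\theta_pe_p\ \text{ in }C^1(\overline\Omega)\text{ as }q\to p,\qquad
\theta_p:=\exp\left(\frac{\int_\Omega e_p^p|\ln e_p|\,dx}{\int_\Omega e_p^p\,dx}\right).
\end{equation}

The main difficulty is to bound $\|u_q\|_\infty^{q-p}$ for $q>p$, since nothing is assumed about the energy of $u_q$. In \cite{Ercole} this is done by rescaling around a maximum point and excluding a limit solution in $\mathbb R^N$ or in a half-space. The case $q<p$ is treated there separately, through uniqueness, energy minimization and comparison with the torsion function. Blow-up is also the method in recent work on related near-linear limits for $p=2$; see \cite{GMS} and \cite[Lemma 3.1]{LW}. The uniform estimates of Brasco and Lindgren \cite{BL} avoid blow-up, but they concern only extremals of the Sobolev quotient.

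In this paper we prove (\ref{main}), in the same generality, from the inequality
\[
\int_\Omega u_q^{s+q-p}e_p^p\,dx\le K_s\int_\Omega u_q^se_p^p\,dx,
\]
which holds for small $s\ge0$ with an explicit constant $K_s$ tending to $K_0=1$. For $q<p$ we take $s=0$. For $q>p$ we take $s=\sqrt{q-p}$ and apply Jensen's inequality, which gives the bound directly. Apart from elementary inequalities and the Arzel\`a-Ascoli theorem, we use only four classical facts, all of which are also needed in \cite{Ercole}. They are stated at the start of Section 2.

Several ideas come from earlier work. From \cite{Ercole} we keep the normalization by the maximum, the $C^1$ compactness step, and the idea of trapping $\|u_q\|_\infty$ between two integral inequalities; for $p=2$ an argument of the last kind appears in \cite{DDM}. The case $s=0$ of our inequality is the usual consequence of Picone's inequality \cite{AH}. Test functions of the form $u^\beta\eta^p$ are standard in proofs of the Harnack inequality \cite{Serrin}, and the global integrability of small powers of supersolutions was studied by Lindqvist \cite{Lind93}. Integrals of small powers have also been used to obtain \textit{a priori} bounds without blow-up, by Sirakov \cite{Sirakov} and, for the $p$-Laplacian, by Chaouai and Tamaazousti \cite{CT}. Those papers rely on boundary weak Harnack inequalities and local maximum principles. What we add is the observation that, for the cutoff $\eta=e_p$, the equation of $e_p$ itself controls the error term, so that none of these tools is required.

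Section 2 contains the proof of (\ref{main}). In Section 3 we recall how the applications in \cite{Ercole} follow from it.

\section{Asymptotic behavior in the resonant case}

Let $d(x):=\operatorname{dist}(x,\partial\Omega)$. We use the following facts.

\begin{enumerate}
\item[(a)] \textit{Simplicity} \cite{Lind90}. The minimizers in (\ref{rayleigh}) are the nonzero multiples of $e_p$.

\item[(b)] \textit{Boundedness} \cite{Otani}. Each positive solution of (\ref{LE}), with $1\le q<p^*$, belongs to $L^\infty(\Omega)$. No uniform bound is asserted.

\item[(c)] \textit{Regularity} \cite[Theorem 1]{Lieberman}. There are $\alpha\in(0,1)$ and $C_0>0$, depending only on $p$ and $\Omega$, with the following property. If $v\in W_0^{1,p}(\Omega)$ solves $-\Delta_pv=f$ weakly, with $|v|\le1$ and $|f|\le\lambda_p$, then $\|v\|_{C^{1,\alpha}(\overline\Omega)}\le C_0$.

\item[(d)] \textit{Hopf's lemma} \cite[Theorem 5]{Vazquez}. If $v\in C^1(\overline\Omega)$ is nonnegative and not identically zero, vanishes on $\partial\Omega$, and satisfies $0\le-\Delta_pv\in L^\infty(\Omega)$, then $v\ge c_vd$ in $\Omega$ for some $c_v>0$.
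\end{enumerate}

Throughout this section $\{u_q\}_{q\in[1,p)\cup(p,p^*)}$ is an arbitrary family of positive solutions of (\ref{LE}). By (b) we may define
\[
M_q:=\|u_q\|_\infty,\qquad U_q:=u_q/M_q,\qquad \mu_q:=M_q^{q-p}.
\]
Then $0<U_q\le1$ and $-\Delta_pU_q=\lambda_p\mu_qU_q^{q-1}$. Applying (c) to $U_q/\max\{1,\mu_q\}^{1/(p-1)}$ we get
\begin{equation}\label{reg}
\|U_q\|_{C^{1,\alpha}(\overline\Omega)}\le C_0\max\{1,\mu_q\}^{\frac1{p-1}}.
\end{equation}
Likewise $e_p\in C^1(\overline\Omega)$. A function $v\in C^1(\overline\Omega)$ that vanishes on $\partial\Omega$ satisfies $|v|\le\|\nabla v\|_\infty d$. Hence (d), applied to $e_p$, gives $C_1=C_1(p,\Omega)$ such that
\begin{equation}\label{hopf}
|v|\le C_1\|\nabla v\|_\infty\,e_p\quad\text{in }\Omega
\end{equation}
for all such $v$. In the same way, (d) applied to $u_q$ shows that $e_p/u_q$ is bounded for each fixed $q$.

\begin{lemma}\label{key}
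Let $\kappa:=2p/(p-1)$ and $0\le s<1/\kappa$. Then
\begin{equation}\label{keyineq}
\int_\Omega u_q^{s+q-p}e_p^p\,dx\le K_s\int_\Omega u_q^se_p^p\,dx,\qquad K_s:=\frac{1+s\kappa^p}{1-s\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_q$ and $\xi:=(e_p/u)\nabla u$. The functions $\varphi:=u^{s+1-p}e_p^p$ and $\psi:=u^se_p$ tend to zero at $\partial\Omega$, and their gradients
\[
\nabla\varphi=u^s(e_p/u)^{p-1}\bigl(p\nabla e_p-(p-1-s)\xi\bigr),\qquad
\nabla\psi=u^s(\nabla e_p+s\xi)
\]
are bounded. So both belong to $W_0^{1,p}(\Omega)$. Define $a,b\ge0$ by
\[
a^p:=\int_\Omega u^s|\nabla e_p|^p\,dx,\qquad b^p:=\int_\Omega u^s|\xi|^p\,dx.
\]
Testing the equation of $u$ with $\varphi$, and using the inequalities of H\"older and Young, we find
\begin{align*}
0<\lambda_p\int_\Omega u^{s+q-p}e_p^p\,dx
&=p\int_\Omega u^s|\xi|^{p-2}\xi\cdot\nabla e_p\,dx-(p-1-s)b^p\\
&\le p\,ab^{p-1}-(p-1-s)b^p\\
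&\le a^p+sb^p.
\end{align*}
The second line is positive and $s<(p-1)/2$, so $b\le\kappa a$. The last line is therefore at most $(1+s\kappa^p)a^p$. Testing the equation of $e_p$ with $\psi$ gives
\[
\lambda_p\int_\Omega u^se_p^p\,dx=a^p+s\int_\Omega u^s|\nabla e_p|^{p-2}\nabla e_p\cdot\xi\,dx\ge a^p-sa^{p-1}b\ge(1-s\kappa)a^p.
\]
The two estimates together yield (\ref{keyineq}).
\end{proof}

\begin{lemma}\label{bound}
One has $\limsup_{q\to p}\mu_q\le1$.
\end{lemma}

\begin{proof}
In terms of the probability measure $dm:=\|e_p\|_p^{-p}e_p^p\,dx$, inequality (\ref{keyineq}) reads
\begin{equation}\label{keyU}
\mu_q\int_\Omega U_q^{s+q-p}\,dm\le K_s\int_\Omega U_q^s\,dm.
\end{equation}
If $q<p$, then $U_q^{q-p}\ge1$, and the choice $s=0$ gives $\mu_q\le1$.

It remains to consider those $q>p$ for which $\mu_q>1$. Take $s:=\sqrt{q-p}$, with $q$ so close to $p$ that $s<1/\kappa$. Then $U_q^{s+q-p}=(U_q^s)^{1+s}$, so (\ref{keyU}) and Jensen's inequality give
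\begin{equation}\label{jensen}
\mu_q\left(\int_\Omega U_q^s\,dm\right)^s\le K_s.
\end{equation}
By (\ref{reg}), $\|\nabla U_q\|_\infty\le L:=C_0\mu_q^{1/(p-1)}$, so the extension of $U_q$ by zero is $L$-Lipschitz on $\mathbb R^N$. Thus $U_q\ge1/2$ on the ball $B$ of radius $1/(2L)$ centered at a maximum point of $U_q$. In particular $B\subset\Omega$, and (\ref{hopf}) gives $e_p\ge1/(2C_1L)$ on $B$. Since $s<1$, it follows that
\[
\int_\Omega U_q^s\,dm\ge\frac{|B|}{2\,(2C_1L)^p\,\|e_p\|_p^p}=c\,\mu_q^{-\gamma},\qquad\gamma:=\frac{N+p}{p-1},
\]
where $c>0$ depends only on $p$ and $\Omega$. Inserting this in (\ref{jensen}) we obtain
\[
\mu_q^{1-\gamma s}\le K_s\,c^{-s}.
\]
As $q\to p^+$ we have $s\to0$, so the exponent on the left and the whole right-hand side tend to $1$. The lemma follows.
\end{proof}

\begin{theorem}[Ercole \cite{Ercole}]\label{thm}
Every family $\{u_q\}_{q\in[1,p)\cup(p,p^*)}$ of positive solutions of (\ref{LE}) converges to $\theta_pe_p$ in $C^1(\overline\Omega)$ as $q\to p$.
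\end{theorem}

\begin{proof}
By Lemma \ref{bound}, (\ref{reg}) and the Arzel\`a-Ascoli theorem, every sequence $q_n\to p$ has a subsequence along which $U_{q_n}$ converges in $C^1(\overline\Omega)$ to some $U\in W_0^{1,p}(\Omega)$, with $U\ge0$ and $\|U\|_\infty=1$. The identity $\|\nabla U_q\|_p^p=\lambda_p\mu_q\|U_q\|_q^q$ and Lemma \ref{bound} give $\|\nabla U\|_p^p\le\lambda_p\|U\|_p^p$, so $U=e_p$ by (a). Consequently, as $q\to p$,
\begin{equation}\label{conv}
U_q\to e_p\ \text{ in }C^1(\overline\Omega)\qquad\text{and}\qquad U_q/e_p\to1\ \text{ uniformly in }\Omega,
\end{equation}
where the second limit comes from (\ref{hopf}) with $v=U_q-e_p$.

We now show that $M_q\to\theta_p$. Lemma \ref{key} with $s=0$, and the inequality $\lambda_p\|u_q\|_p^p\le\|\nabla u_q\|_p^p=\lambda_p\|u_q\|_q^q$, give respectively
\[
\int_\Omega e_p^p\,(u_q^{q-p}-1)\,dx\le0\qquad\text{and}\qquad\int_\Omega u_q^p\,(u_q^{q-p}-1)\,dx\ge0.
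\]
Using $\ln t\le t-1\le t\ln t$ with $t=u_q^{q-p}$, we deduce that
\[
(q-p)\int_\Omega e_p^p\ln u_q\,dx\le0\le(q-p)\int_\Omega u_q^q\ln u_q\,dx.
\]
Since $\ln u_q=\ln M_q-|\ln U_q|$, this says that, whatever the sign of $q-p$, the number $\ln M_q$ lies between
\[
\frac{\int_\Omega e_p^p\,|\ln U_q|\,dx}{\int_\Omega e_p^p\,dx}\qquad\text{and}\qquad\frac{\int_\Omega U_q^q\,|\ln U_q|\,dx}{\int_\Omega U_q^q\,dx}.
\]
By (\ref{conv}), both numerators have integrands converging uniformly to $e_p^p|\ln e_p|$. For the first this is because $\ln U_q-\ln e_p\to0$ uniformly. For the second it is because $(t,q)\mapsto t^q|\ln t|$ extends continuously to $[0,1]\times[1,\infty)$. Also $U_q^q\to e_p^p$ uniformly. Both quotients therefore tend to $\ln\theta_p$. Hence $M_q\to\theta_p$, and $u_q=M_qU_q\to\theta_pe_p$ in $C^1(\overline\Omega)$.
\end{proof}

\section{Applications}

The two corollaries below, and their derivation by scaling, are due to Ercole \cite{Ercole}. We include them for completeness. The first concerns the best Sobolev constants
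\[
\lambda_q:=\min\left\{\|\nabla v\|_p^p/\|v\|_q^p:\ v\in W_0^{1,p}(\Omega)\setminus\{0\}\right\},\qquad1\le q<p^*.
\]

\begin{corollary}
The function $q\mapsto\lambda_q$ has derivative $\lambda_p\ln(\theta_p\|e_p\|_p)$ at $q=p$.
\end{corollary}

\begin{proof}
A positive minimizer $w_q$ with $\|w_q\|_q=1$ solves $-\Delta_pw_q=\lambda_qw_q^{q-1}$. Thus $u_q:=(\lambda_q/\lambda_p)^{1/(q-p)}w_q$ solves (\ref{LE}), and Theorem \ref{thm} gives
\[
\frac{\ln\lambda_q-\ln\lambda_p}{q-p}=\ln\|u_q\|_q\to\ln(\theta_p\|e_p\|_p).
\]
So $\ln\lambda_q$ has this derivative at $q=p$, and the claim follows.
\end{proof}

\begin{corollary}
Fix $\lambda>0$ and $1\le r\le\infty$. For $q\ne p$ let $u_{\lambda,q}$ be any positive solution of (\ref{LE}) with $\lambda$ in place of $\lambda_p$. Then, as $q\to p$,
\[
(\lambda/\lambda_p)^{\frac1{q-p}}u_{\lambda,q}\to\theta_pe_p\quad\text{and}\quad\frac{u_{\lambda,q}}{\|u_{\lambda,q}\|_r}\to\frac{e_p}{\|e_p\|_r}\quad\text{in }C^1(\overline\Omega),
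\]
and $\lambda\|u_{\lambda,q}\|_r^{q-p}\to\lambda_p$.
\end{corollary}

\begin{proof}
The function $u_q:=(\lambda/\lambda_p)^{1/(q-p)}u_{\lambda,q}$ solves (\ref{LE}), and $\lambda\|u_{\lambda,q}\|_r^{q-p}=\lambda_p\|u_q\|_r^{q-p}$. All three limits now follow from Theorem \ref{thm}.
\end{proof}

\end{document}
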